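# Erasing dependent types: a counterexample, an exact characterization, and choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependently typed higher-order logic (DHOL) is automated by erasing type dependencies and calling a prover for simply typed higher-order logic (HOL). This rests on the statement that a well-typed formula is provable in DHOL exactly when its erasure is provable in HOL. We show that this statement is false for core DHOL. We then determine what erasure does prove: exactly the theorems of DHOL extended by proof types. Finally, we solve the problem of adding Hilbert's choice operator. The translations conjectured to be sound in the literature prove false formulas, and we give one that is sound and complete.

## 1. Introduction

### Previous results

Rothgang, Rabe and Benzmüller [1] introduced DHOL and its erasure $X\mapsto\overline X$ into HOL, building on an idea of Jacobs and Melham [8]. For a theory $T$ and a well-typed formula $F$, they state:

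- *completeness*: if $T\vdash F$, then $\overline T\vdash_{\rm HOL}\overline F$;
- *soundness*: if $\overline T\vdash_{\rm HOL}\overline F$, then $T\vdash F$.

They state these for DHOL with predicate subtypes, and assert that this logic is conservative over *core* DHOL, which has no subtypes.

Soundness for the core logic is restated in [2, Theorem 2], where it underlies a tableau calculus. It also justifies the translation for the dependently typed TPTP format [4]. It has been extended to quotients [5] and polymorphism [6], and is still quoted as established in [7]. Rabe's Henkin-style semantics for DHOL (see [4, 7]) is not used here.

Adding a choice operator was left open in [1], as the obstacle to extending existing HOL proof assistants to DHOL. Ranalter, Brown and Kaliszyk [3] proposed a strong and a weak choice operator, each with a translation. They gave completeness proofs and conjectured soundness.

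### New results

From now on DHOL means core DHOL. Theories are well-formed, and conjectures are closed and well-typed.

**Theorem A (erasure is unsound).** There are a finite theory $T_0$, all of whose types are inhabited, and a formula $F_0$ such that $\overline{T_0}\vdash_{\rm HOL}\overline{F_0}$ but $T_0\nvdash F_0$. Moreover, $F_0$ is provable from $T_0$ using predicate subtypes.

This refutes the soundness statements of [2, 4, 6] and the conservativity assertion of [1].

To describe what is missing, let $T^+$ be the DHOL theory that extends $T$ by *proof types*:

$$\mathsf{Pf}:\mathsf{bool}\to\mathsf{tp},\qquad \star:\mathsf{Pf}\,\top,\qquad \forall p{:}\mathsf{bool}.\,\forall z{:}\mathsf{Pf}\,p.\ p\wedge z=\star,$$

together with a constant $\mathsf{abort}_a:\mathsf{Pf}\,\bot\to\Pi\vec x.\,a\,\vec x$ for each type symbol $a$ of $T$.

**Theorem B (the exact strength of erasure).** For all $T$ and $F$,
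$$\overline T\vdash_{\rm HOL}\overline F\quad\Longleftrightarrow\quad T^+\vdash F.$$

Here erasure includes one congruence axiom that is absent from [1]. Section 2 shows why it is needed.

**Theorem C (choice).** For both the strong and the weak choice operator:

1. The translation of [3] proves a formula that is false in a standard set-theoretic model. Hence the conjecture of [3] is false.
2. The translation of Section 6.2, from DHOL with choice to HOL with choice, is sound and complete.

The two failures differ in severity. Every standard model of $T$ expands to one of $T^+$, so choice-free erasure proves only formulas true in all standard models. The translations of [3] lack even that property.

The soundness proofs in Theorems B and C are explicit transformations of HOL derivations into DHOL derivations. We do not treat problems whose statements use polymorphism, subtypes or quotients.

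The proofs use familiar tools: partial equivalence relations (PERs), logical relations that are partial surjections [10], telescopes [11], and the idea of a partial map classifier from topos theory. The plan for Theorem A resembles non-finite-basis arguments in universal algebra. We build a structure that satisfies all the required identities in small contexts but violates one in a large context.

## 2. The logic and its erasure

The syntax is

$$A,B::=\mathsf{bool}\mid a\,\vec t\mid \Pi x{:}A.B,\qquad t,F::=x\mid c\mid\lambda x{:}A.t\mid t\,t'\mid t=_At'\mid F\Rightarrow F'.$$

A context is a list of typed variables and assumptions. A *telescope* is a list of typed variables only. A theory declares constants, axioms, and type symbols $a$, each with a telescope $\Delta_a$ of indices.

The other connectives are defined as usual. For example, $\forall x{:}A.F$ is $(\lambda x{:}A.F)=(\lambda x{:}A.\top)$, and $F\wedge G$ is $\neg(F\Rightarrow\neg G)$.

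The rules are those of [1, §3], with conversion made explicit.

- **Types.** $\mathsf{bool}$ is a type, $a\,\vec t$ is a type if $\vec t:\Delta_a$, and $\Pi$-types are formed as usual.
- **Type equality.** $\mathsf{bool}\equiv\mathsf{bool}$. Also $a\,\vec s\equiv a\,\vec t$ if $\vec s$ and $\vec t$ are provably equal componentwise. Finally, $\Pi x{:}A.B\equiv\Pi x{:}A'.B'$ if $A\equiv A'$ and $\Gamma,x{:}A\vdash B\equiv B'$.
- **Typing.** There are the usual rules for variables, constants, abstraction, application, equations, and conversion along $\equiv$. The formula $F\Rightarrow G$ is well-typed if $\Gamma\vdash F:\mathsf{bool}$ and $\Gamma,F\vdash G:\mathsf{bool}$.
- **Validity.** There are rules for axioms and assumptions, reflexivity, symmetry, congruence for abstraction and application, $\beta$, $\eta$, and introduction and elimination of $\Rightarrow$. From $F=G$ and $G$ infer $F$. From $p\,\top$ and $p\,\bot$ infer $p\,x$ for a Boolean variable $x$.

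We count the presuppositions of a conclusion among the premises of its rule. These say that its context and types are well-formed and its terms are well-typed.

We use the routine metatheory of such calculi (compare [1, Appendix A] and [12]):

- the extra premises are redundant;
- weakening, substitution and cut are admissible;
- $\equiv$ is an equivalence relation, and equals may replace equals in terms and types;
- classical natural deduction, with functional and propositional extensionality, is derivable.

HOL is the fragment without indices, with all types assumed non-empty. We impose no non-emptiness rule on DHOL. Any such rule is admissible for $T_0$, whose types all have inhabitants.

### Erasure

The *skeleton* $\overline A$ is obtained by deleting indices and replacing $\Pi$ by $\to$. Terms are translated homomorphically, except that $\overline{s=_At}$ is $A^*\,\overline s\,\overline t$, where

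$$\mathsf{bool}^*\,u\,v:=(u=v),\qquad (a\,\vec t\,)^*:=a^*\,\overline{t_1}\cdots\overline{t_k},$$
$$(\Pi x{:}A.B)^*f\,g:=\forall x\,x'.\ A^*x\,x'\Rightarrow B^*(f\,x)(g\,x').$$

Quantifiers thereby become relativized to $A^*x\,x$. For a telescope $\Delta=(x_i{:}A_i)_i$, put $\Delta^*(\vec x,\vec x'):=\bigwedge_iA_i^*\,x_i\,x_i'$.

The theory $\overline T$ contains the erased declarations and axioms, and the axiom $A^*c\,c$ for each constant $c:A$. For each type symbol $a$ it contains a constant $a^*$ with the axioms

$$(\mathrm{Eq}_a)\quad a^*\vec x\,u\,v\Rightarrow u=v,\qquad\qquad(\mathrm{Ind}_a)\quad\Delta_a^*(\vec x,\vec x')\Rightarrow a^*\vec x=a^*\vec x'.$$

The axiom $(\mathrm{Ind}_a)$ is our addition. It is redundant when no index has function type, so it plays no role in Theorem A or Theorem C(1).

In general it is necessary for completeness. Take $a:(N\to N)\to\mathsf{tp}$, constants $f,g:N\to N$ and $c:a\,f$, and the axiom $f=g$. DHOL proves that $a\,g$ is inhabited. Without $(\mathrm{Ind}_a)$, a HOL model may let $f$ and $g$ differ outside the domain of $N^*$ and make $a^*g$ empty.

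## 3. Completeness

Fix a Henkin model of $\overline T$. For an assignment $\gamma$, write $[\![t]\!]\gamma$ for the value of $\overline t$, and $E_A^\gamma$ for the relation denoted by $A^*$.

Write $\gamma\sim_\Gamma\gamma'$ if $(\gamma x,\gamma'x)\in E_A^\gamma$ for every $x{:}A$ in $\Gamma$, and every assumption of $\Gamma$ is true at $\gamma$. We abbreviate $\gamma[x\mapsto v]$ to $\gamma v$.

**Lemma 1.** For derivable judgments, and whenever $\gamma\sim_\Gamma\gamma'$:

1. If $\Gamma$ is well-formed, then $\sim_\Gamma$ is a PER.
2. If $\Gamma\vdash A\equiv B$, or $A$ is well-formed and $B$ is $A$, then $E_A^\gamma=E_B^{\gamma'}$, and this relation is a PER.
3. If $\Gamma\vdash t:A$, then $([\![t]\!]\gamma,[\![t]\!]\gamma')\in E_A^\gamma$.
4. If $\Gamma\vdash F$, then $[\![F]\!]\gamma$ is true.

*Proof.* We use induction on derivations. Substitution corresponds to updating the assignment, and $(v,v')\in E_A^\gamma$ implies $\gamma v\sim_{\Gamma,x:A}\gamma'v'$. Clause (1) follows from (2) and (3) for the entries of $\Gamma$.

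*Types.* For $a\,\vec s\equiv a\,\vec t$, the premises show that $\Delta_a^*$ relates $[\![\vec s\,]\!]\gamma$ to $[\![\vec t\,]\!]\gamma'$. Apply $(\mathrm{Ind}_a)$ and $(\mathrm{Eq}_a)$.

For $\Pi x{:}A.B\equiv\Pi x{:}A'.B'$, we have $E_A^\gamma=E_{A'}^{\gamma'}$, and $E_B^{\gamma v}=E_{B'}^{\gamma'v}$ for each $v$ in the domain of $E_A^\gamma$. So the two relations coincide. They are PERs because $E_B^{\gamma v}$ is a PER depending only on the class of $v$. The formation rules are treated in the same way.

*Typing.* Variables are covered by the definition of $\sim$, and constants by their axioms. Abstraction and application follow from the definition of the relation at $\Pi$-types. Conversion and the formation of equations follow from (2).

For $F\Rightarrow G$, the formula $F$ has the same value at $\gamma$ and $\gamma'$. If that value is true, then $\gamma\sim_{\Gamma,F}\gamma'$, so $G$ also has the same value at both.

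*Validity.* Reflexivity is (3), and symmetry follows from (2). In $\beta$ and $\eta$ both sides have the same value, which is self-related by (3). Congruence for application is immediate.

For congruence of abstraction, let $(v,v')\in E_A^\gamma$. The premise relates $[\![t]\!]\gamma v$ to $[\![t']\!]\gamma v$, and (3) relates the latter to $[\![t']\!]\gamma v'$. Axioms hold in the model, and assumptions hold by the definition of $\sim$. The remaining rules are facts about two truth values. ∎

By Henkin's completeness theorem [9], $T\vdash F$ implies $\overline T\vdash_{\rm HOL}\overline F$.

## 4. Proof of Theorem A

### 4.1 The problem and its HOL proof

The theory $T_0$ declares

$$Y,S:\mathsf{tp},\qquad b:S\to\mathsf{tp},\qquad y_0:Y,\qquad s_0,s_1:S,\qquad h:S\to Y\to S,$$
$$\mathsf{dummy}:\Pi s{:}S.\,b\,s,\qquad\mathsf{leaf}:b\,s_1,$$
$$\mathsf{node}:\Pi s{:}S.\,(\Pi y{:}Y.\,b\,(h\,s\,y))\to b\,s,\qquad\mathsf{good}:\Pi s{:}S.\,b\,s\to\mathsf{bool}.$$

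For $P:S\to\mathsf{bool}$, write $\mathsf{pre}\,P$ for $\lambda s.\,\forall y.\,P(h\,s\,y)$. The axioms are:

- **(A1)** $\mathsf{good}\ s_1\ \mathsf{leaf}$.
- **(A2)** $\forall s\,\varphi.\ (\forall y.\ \mathsf{good}\,(h\,s\,y)\,(\varphi\,y))\Rightarrow\mathsf{good}\ s\ (\mathsf{node}\ s\ \varphi)$.
- **(A3)** $\forall X.\ X(\lambda s.\,s=s_1)\Rightarrow(\forall P.\ X\,P\Rightarrow X(\mathsf{pre}\,P))\Rightarrow\exists P.\ X\,P\wedge P\,s_0$.

The conjecture is
$$F_0:=\ \exists z{:}b\,s_0.\ \mathsf{good}\ s_0\ z.$$

Informally, (A3) says that for some $n$, every sequence of $n$ moves leads from $s_0$ to $s_1$. The conjecture asks for the resulting tree of depth $n$.

In HOL, instantiate the erasure of (A3) with
$$X\,P:=\ \exists f{:}S\to b.\ \forall s.\ S^*s\,s\wedge P\,s\Rightarrow b^*s\,(f\,s)(f\,s)\wedge\mathsf{good}\ s\,(f\,s).$$
This predicate depends only on the values of $P$ on the domain of $S^*$, so it satisfies the guard of the quantifier.

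The base case is witnessed by $\lambda s.\,\mathsf{leaf}$, using $(\mathrm{Eq}_S)$ and (A1). If $f$ witnesses $X\,P$, then $\lambda s.\,\mathsf{node}\ s\,(\lambda y.\,f(h\,s\,y))$ witnesses the step. This uses $(\mathrm{Eq}_Y)$, the typing axioms and (A2). We obtain a predicate $P$ with $P\,s_0$ and a witness $f$ for $X\,P$. Then $f\,s_0$ proves $\overline{F_0}$.

With predicate subtypes, the same proof works in the dependent logic, using
$$X\,P:=\ \exists f{:}(\Pi s{:}S|_P.\ b\,s).\ \forall s{:}S|_P.\ \mathsf{good}\ s\,(f\,s).$$

It remains to show that core DHOL does not prove $F_0$. Intuitively, for a fixed depth $n$ it can build the tree by converting the type of $\mathsf{leaf}$ under $n$ binders. A single derivation, however, has contexts of bounded size. We make this precise by a model depending on the derivation.

### 4.2 A structure with one invisible defect

Fix $n\ge1$. The *letters* are $L=\{0,1,\ell_1,\dots,\ell_n\}$. Put $g=\ell_1\cdots\ell_n$. On words over $L\cup\{\sharp\}$, define
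$$w\simeq w'\iff w=w',\ \text{ or }\ w=vp\text{ and }w'=v'p\text{ with }v,v'\in L^n\setminus\{g\}.$$
This equivalence relation is compatible with appending a symbol.

Let $D$ be the full type hierarchy over
$$D_Y=L,\qquad D_S=\text{words}/{\simeq},\qquad D_b=\{\mathsf{no},\mathsf{yes}\},\qquad D_{\mathsf{bool}}=\{\text{false},\text{true}\}.$$
Let $s_0$ be the empty word, let $h$ append a letter, and let $\sharp:S\to S$ append the symbol $\sharp$.

Consider closed simply typed $\lambda$-terms whose constants are the letters, $s_0$, $h$, $\sharp$, $\mathsf{no}$, $\mathsf{yes}$, and all elements of all types ending in $\mathsf{bool}$. Their values are called *definable*. Values of such terms containing no $\ell_i$ are called *plain*.

The normal form of such a term $t$ of type $S$ is a word, written $|t|$. Normal forms also show that every definable function $Y\to b$ is constant.

Let $N_\sigma$ be the size of the type $\sigma$ in the full hierarchy whose base types all have two elements.

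**Lemma 2 (transfer).** Suppose $N_{\sigma_1}\cdots N_{\sigma_k}<2^n$. If two plain functions of type $\sigma_1\to\cdots\to\sigma_k\to S$ agree on all plain arguments, then they agree on all definable arguments.

*Proof.* Represent the functions by terms $u,u'$ containing no $\ell_i$. Let $\theta$ range over the $2^n$ substitutions $\{\ell_1,\dots,\ell_n\}\to\{0,1\}$.

*Step 1.* Let $\vec q$ be any closed argument terms, and put $w=|u\,\vec q|$ and $w'=|u'\vec q|$. The hypothesis, applied to $\theta\vec q$, gives $\theta w\simeq\theta w'$ for every $\theta$. So $w$ and $w'$ have the same length and have $\sharp$ in the same positions. Any two distinct letters are separated by some $\theta$. Therefore

$$w=w',\quad\text{or}\quad w=vp\text{ and }w'=v'p\text{ with }v,v'\in L^n.\tag{$*$}$$

Suppose, for a contradiction, that $w\not\simeq w'$ for some $\vec q$. By $(*)$ and symmetry, we may assume $v=g\neq v'$.

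*Step 2: marking the arguments.* Let $J_S=\sharp$, let $J$ be the identity at the other base types, and put
$$J_{\sigma\to\tau}=\lambda f\,x.\ J_\tau(f(J_\sigma x)).$$
For a term $q$ of type $\sigma$, put
$$\hat q=J_\sigma\big(q[h:=\lambda s\,y.\ h\,(\sharp\,s)\,y]\big).$$
Write $\hat q$ also for the marked tuple.

If $\sharp$ is replaced by the identity, $\hat q$ and $q$ become $\beta\eta$-equal. Hence $|u\,\hat q|$ and $w$ agree after deleting all occurrences of $\sharp$, and so do $|u'\hat q|$ and $w'$. In particular $|u\,\hat q|\ne|u'\hat q|$.

By $(*)$ applied to $\hat q$, the word $|u\,\hat q|$ begins with $n$ letters. It therefore begins with $g$.

*Step 3: counting.* For each $i\le n$ and each $\theta$, we interpret terms in an auxiliary full hierarchy. The type $S$ consists of the bit strings of length less than $n$ and two further elements $\underline0,\underline1$. The other base types have two elements, with $Y=\{0,1\}$. The constants are interpreted as follows.

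- $s_0$ is the empty string. The letters $0$ and $1$ denote themselves, and $\ell_j$ denotes $\theta(\ell_j)$.
- $\sharp$ fixes $\underline0$ and $\underline1$, and sends every string to $\underline0$.
- $h\,s\,y=s$ if $s$ is underlined. Otherwise $h\,s\,y$ is the string $sy$ if that has length less than $n$, and the underlined $i$-th bit of $sy$ if not.
- The remaining constants receive fixed arbitrary values.

Every word beginning with $g$ evaluates to $\underline{\theta(\ell_i)}$. So this is the value of $u\,\hat q$.

The value of $\hat q$ does not depend on $i$. Indeed, only $h$ depends on $i$, and it occurs only inside $\lambda s\,y.\,h(\sharp s)y$, which denotes $\lambda s\,y.\,\sharp s$.

Moreover, $J_\sigma$ is idempotent and takes at most $N_\sigma$ values. This follows by induction on $\sigma$, since $J_{\sigma\to\tau}f$ is determined by a map from the range of $J_\sigma$ to the range of $J_\tau$.

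Thus there are $\theta\ne\theta'$ that give the tuple $\hat q$ the same value. Choose $i$ with $\theta(\ell_i)\ne\theta'(\ell_i)$. Since $u$ contains no $\ell_j$, the term $u\,\hat q$ has the same value under $(i,\theta)$ and $(i,\theta')$. This is a contradiction. ∎

### 4.3 The countermodel

Suppose $\mathcal D$ is a DHOL derivation of $F_0$ from $T_0$. Choose $n\geq 1$ such that
$$2^n>\prod_{x:A\in\Gamma}N_{\overline A}\qquad\text{for every context }\Gamma\text{ in }\mathcal D.$$

Let $Z\subseteq D_S$ consist of the classes of the finite prefixes of $g000\cdots$. Then $s_0\in Z$, the class of $0^n$ is not in $Z$, and every $s\in Z$ has a successor $h\,s\,y$ in $Z$.

Interpret the remaining constants of $T_0$ by the following plain elements:
$$y_0=0,\qquad s_1=0^n,\qquad\mathsf{dummy}=\lambda s.\,\mathsf{no},\qquad\mathsf{leaf}=\mathsf{yes},$$
$$\mathsf{node}=\lambda s\,\varphi.\ \varphi\,0,\qquad\mathsf{good}\ s\ z\iff z=\mathsf{yes}.$$

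By simultaneous recursion on expressions we define values $[\![t]\!]\gamma$, sets $K_A^\gamma\subseteq D_{\overline A}$, and relations $E_A^\gamma$.

- Terms are evaluated as usual, except that $s=_At$ is true exactly when $([\![s]\!]\gamma,[\![t]\!]\gamma)\in E_A^\gamma$.
- $K^\gamma_{b\,s}$ is $\{\mathsf{no}\}$ if $[\![s]\!]\gamma\in Z$, and $D_b$ otherwise. At the other base types, $K$ is the whole domain.
- $K^\gamma_{\Pi x:A.B}$ consists of the definable $f$ such that $f\,v\in K_B^{\gamma v}$ for all $v\in K_A^\gamma$.
- At base types, $E_A^\gamma$ is the identity on the plain elements of $K_A^\gamma$.
- $E^\gamma_{\Pi x:A.B}$ relates $f$ and $f'$ if both are plain elements of $K^\gamma_{\Pi x:A.B}$, and $(f\,v,f'v')\in E_B^{\gamma v}$ for all $(v,v')\in E_A^\gamma$.

Thus quantifiers see only plain elements, but functions must respect their types on non-plain arguments too. Substitution again corresponds to updating $\gamma$. We need three further facts.

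**(F1)** If $\gamma$ has definable (respectively, plain) values on the free variables of $t$, then $[\![t]\!]\gamma$ is definable (respectively, plain).

To see this, replace each maximal equation or implication in $t$ by a constant of a type ending in $\mathsf{bool}$, applied to its free variables.

**(F2)** If $A$ does not end in $b$, then $K_A^\gamma$ contains all definable elements. For every $A$, the *null element* is self-related in $E_A^\gamma$. By the null element we mean the constant function with value $0$, $s_0$, $\mathsf{no}$ or false.

Both statements follow by induction on $A$. The first also shows that the defined connectives have their usual meanings, with $\forall x{:}A$ ranging over the domain of $E_A^\gamma$.

Call a type an *index type* if it ends in $Y$ or $S$. Let $\approx$ be the logical relation on plain elements that is equality at $Y$ and $S$, and is total at $b$ and $\mathsf{bool}$. It is a PER, and it is total at every non-index type. It relates each plain constant to itself. By the basic lemma of logical relations, it is reflexive on all plain elements.

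**(F3)** If $A$ is an index type, then $E_A^\gamma$ is $\approx$.

We use induction on $A$. The only case that is not immediate is $\Pi x{:}B.C$ where $B$ is not an index type. There $E_B^\gamma$ is contained in $\approx$, so $f\approx f'$ implies that $E$ relates $f$ and $f'$. Conversely, suppose $E$ relates them. Let $o$ be the null element of $B$. For plain $v,v'$ we have $f\,v\approx f\,o\approx f'o\approx f'v'$, as required.

Define $\sim_\Gamma$ as in Section 3. Call a pair $(\gamma,\gamma')$ *safe* for $\Gamma$ if one can write $\Gamma=\Gamma_1,\Delta$ so that:

- $\Delta$ contains no assumptions;
- $\gamma\sim_{\Gamma_1}\gamma'$;
- $\gamma x=\gamma'x\in K_A^\gamma$ for every $x{:}A$ in $\Delta$.

Related pairs are safe. If $(\gamma,\gamma')$ is safe and $v\in K_A^\gamma$, then $(\gamma v,\gamma'v)$ is safe for $\Gamma,x{:}A$.

**Lemma 3.** Let $\Gamma$ occur in $\mathcal D$, and let $s,s'$ be terms of type $S$ over $\Gamma$. If $[\![s]\!]\gamma=[\![s']\!]\gamma'$ for all related pairs, then the same holds for all safe pairs.

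*Proof.* Fix the values of a safe pair on $\Gamma_1$. By (F1), $s$ and $s'$ define plain functions $u,u'$ of the variables of $\Delta$.

Given plain arguments $\vec q$, obtain $\vec r$ by replacing those of non-index type with null elements. By (F2) and (F3), extending both assignments by $\vec r$ gives a related pair for $\Gamma$. Since $\vec q\approx\vec r$,
$$u\,\vec q=u\,\vec r=u'\vec r=u'\vec q.$$
Lemma 2 now applies, and all elements of the sets $K$ are definable. ∎

**Lemma 4.** The judgments in $\mathcal D$ satisfy clauses (1)–(4) of Lemma 1. For safe pairs they also satisfy:

5. In the situation of (2), $K_A^\gamma=K_B^{\gamma'}$.
6. If $\Gamma\vdash t:A$, then $[\![t]\!]\gamma\in K_A^\gamma$.

*Proof.* We repeat the induction of Lemma 1 and give all the points that change.

*Types.* The cases $Y$, $S$ and $\mathsf{bool}$ are trivial. For $b\,s\equiv b\,s'$, and for the formation of $b\,s$ with $s'=s$, the premises give $[\![s]\!]\gamma=[\![s']\!]\gamma'$ for related pairs. Lemma 3 extends this to safe pairs. This proves (2) and (5).

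For $\Pi$-types, (5) follows by extending a safe pair. Clause (2) then follows as before, because the additional conditions involving $K$ agree by (5).

*Clause (6).* It holds for variables by the definition of safety. It holds for application by the definition of $K$, and for conversion by (5). For abstraction, use (F1) and extend the safe pair by an arbitrary $v\in K_A^\gamma$. For equations and implications there is nothing to prove, since $K_{\mathsf{bool}}$ contains both truth values. In particular, a safe pair never has to be extended across an assumption.

*Abstraction and its congruence rule.* Membership in $E$ at a $\Pi$-type now also requires the two functions to be plain and to lie in $K$. They are plain by (F1). They lie in $K$ by (5) and (6), which for the congruence rule are applied to its presuppositions.

*Constants.* It suffices to show that each constant is self-related, since this implies (6). For $y_0,s_0,s_1,h$ this is (F3), and for $\mathsf{dummy}$ it is (F2). It is immediate for $\mathsf{good}$. It holds for $\mathsf{leaf}$ because $s_1\notin Z$.

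For $\mathsf{node}$, let $s\in Z$ and let $\varphi$ lie in $K$ at the type $\Pi y.\,b\,(h\,s\,y)$. Some $h\,s\,y$ lies in $Z$, so $\varphi\,y=\mathsf{no}$. Being definable, $\varphi$ is constant, so $\varphi\,0=\mathsf{no}$. Thus $\mathsf{node}$ lies in $K$ at its type. Related arguments $\varphi,\varphi'$ agree at $0$, so $\mathsf{node}$ is self-related.

*Axioms.* (A1) is clear. For (A2), instantiate its premise at $y=0$.

For (A3), note that every predicate on $D_S$ is self-related. So any $X$ satisfying the premises holds of the predicates $P_0,P_1,\dots$, where $P_0=\{s_1\}$, and $P_{k+1}(s)$ means that $P_k(h\,s\,0)$ and $P_k(h\,s\,1)$ both hold. Every word in $\{0,1\}^n$ is equivalent to $0^n$, so $P_n(s_0)$ holds. ∎

By Lemma 4, $F_0$ is true in the model. But $s_0\in Z$, so the only element of $b\,s_0$ is $\mathsf{no}$, which is not good. This contradiction proves Theorem A. ∎

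## 5. Reconstructing DHOL proofs

We now interpret the whole of $\overline T$ inside an extension of $T$. This includes the HOL terms that are not erasures of well-typed terms.

### 5.1 Carriers

We use telescopes as types and tuples as terms. For telescopes $\vec u:U$ and $V=(v_i{:}V_i)_i$, where $V$ does not depend on $\vec u$, put
$$U\to V:=\big(f_i:\Pi\vec u{:}U.\ V_i[v_j:=f_j\,\vec u]_{j<i}\big)_i.$$

Abstraction and application act componentwise. Equality of tuples is the dependent conjunction of the component equations, and quantifiers are iterated. The HOL rules for functions and equality hold component by component. The equations for earlier components justify the conversions needed for later ones.

Let $T'$ extend $T$. A *system of carriers* for $T$ in $T'$ assigns to each type symbol $a$ of $T$ a closed telescope $a^\circ$ with a closed element, and a tuple $\mathrm{in}_a(\vec x,y):a^\circ$ in the context $\vec x{:}\Delta_a,\ y{:}a\,\vec x$. We require:

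- **(C1)** There is a term $\mathrm{out}_a(\vec x,u):a\,\vec x$, well-typed under the assumption $\exists y.\,u=\mathrm{in}_a(\vec x,y)$, such that $u=\mathrm{in}_a(\vec x,y)\Rightarrow\mathrm{out}_a(\vec x,u)=y$.
- **(C2)** Whenever $\Gamma,\phi\vdash t:a^\circ$, there is a tuple $\Gamma\vdash[\phi\,?\,t]:a^\circ$ such that $\Gamma,\phi\vdash[\phi\,?\,t]=t$.

Put $\mathsf{bool}^\circ=\mathsf{bool}$ and $(\sigma\to\tau)^\circ=\sigma^\circ\to\tau^\circ$. Every $\sigma^\circ$ has a closed element. Property (C2) extends to every $\sigma^\circ$: use $\phi\wedge t$ at $\mathsf{bool}$, and $\lambda u.[\phi\,?\,t\,u]$ at function types.

Any assignment of closed tuples to the constants of $\overline T$ therefore extends to an interpretation $(-)^\circ$ that validates all the rules of HOL.

**Proposition 5.** If $T'$ has a system of carriers for $T$, then $\overline T\vdash_{\rm HOL}\overline F$ implies $T'\vdash F$.

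We prove this in the next subsection, reasoning inside $T'$.

### 5.2 Representation

For a type $A$ over $T$, define a formula $R_A(u,x)$ in variables $u:\overline A^{\,\circ}$ and $x:A$. It is read "$u$ represents $x$".

$$R_{\mathsf{bool}}(u,x):=(u=x),\qquad R_{a\,\vec t}\,(u,x):=(u=\mathrm{in}_a(\vec t,x)),$$
$$R_{\Pi x:A.B}(f,g):=\forall x\,u.\ R_A(u,x)\Rightarrow R_B(f\,u,\,g\,x).$$

This definition commutes with substitution. By induction on the skeleton, equal types give equivalent formulas. Put
$$\mathrm{Def}_A(u):=\exists x.\,R_A(u,x),\qquad u\doteq_Av\ :=\ \exists x.\,R_A(u,x)\wedge R_A(v,x).$$

**Lemma 6.** There are a tuple $i_A(x):\overline A^{\,\circ}$ and a term $r_A(u):A$, the latter well-typed under $\mathrm{Def}_A(u)$, such that:

- **(a)** $R_A(i_A(x),x)$.
- **(b)** $R_A(u,x)\Rightarrow r_A(u)=x$. In particular, $u$ represents at most one element.
- **(c)** For $C=\Pi x{:}A.B$,
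$$f\doteq_Cf'\iff\forall x\,u\,u'.\ R_A(u,x)\wedge R_A(u',x)\Rightarrow f\,u\doteq_Bf'u'.$$

*Proof.* We use induction on the skeleton. At $\mathsf{bool}$ take identities, and at $a\,\vec t$ take $\mathrm{in}_a$ and $\mathrm{out}_a$. For $C=\Pi x{:}A.B$, put
$$i_C(g):=\lambda u.\,\big[\mathrm{Def}_A(u)\ ?\ i_B(g\,x)[x:=r_A(u)]\big],$$
$$r_C(f):=\lambda x{:}A.\ r_B(f\,i_A(x)).$$
The second term is well-typed under the assumption $H(f):=\forall x.\,\mathrm{Def}_B(f\,i_A(x))$. This follows from $\mathrm{Def}_C(f)$ by (a) for $A$.

(a) Assume $R_A(u,x)$. Then $\mathrm{Def}_A(u)$ holds and $r_A(u)=x$. Hence $i_C(g)\,u=i_B(g\,x)$, which represents $g\,x$.

(b) If $R_C(f,g)$, then $f\,i_A(x)$ represents $g\,x$. So $r_C(f)\,x=g\,x$, and extensionality applies.

(c) The forward direction is immediate. Assume the right-hand side. Taking $u=u'=i_A(x)$ gives $H(f)$, so $g:=r_C(f)$ is well-typed.

Let $R_A(u,x)$. Applied to the pair $(i_A(x),u)$, the assumption shows that $f\,i_A(x)$ and $f'u$ represent a common element. By (b), this element is $g\,x$. Applied to $(u,u)$, it shows that $f\,u$ represents the same element as $f'u$. So both $f$ and $f'$ represent $g$. ∎

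For a telescope $\Delta$, let $R_\Delta(\vec u,\vec x)$ be the conjunction of the component relations, and put $\mathrm{Def}_\Delta(\vec u):=\exists\vec x.\,R_\Delta(\vec u,\vec x)$. Applying the terms $r$ successively gives a tuple $r_\Delta(\vec u)$. It is well-typed under $\mathrm{Def}_\Delta(\vec u)$, and
$$R_\Delta(\vec u,\vec x)\Rightarrow r_\Delta(\vec u)=\vec x.$$

Interpret the constants of $\overline T$ by
$$c^\circ:=i_A(c)\quad\text{for }c:A,\qquad(a^*)^\circ:=\lambda\vec u\,v\,v'.\ \exists\vec x.\ R_{\Delta_a}(\vec u,\vec x)\wedge v\doteq_{a\,\vec x}v'.$$
Since $\vec u$ represents at most one tuple,
$$R_{\Delta_a}(\vec u,\vec x)\ \Rightarrow\ \big((a^*)^\circ\,\vec u\,v\,v'\Leftrightarrow v\doteq_{a\,\vec x}v'\big).\tag{1}$$

For a DHOL term $t$, write $t^\circ$ for $(\overline t)^\circ$. Obtain $\Gamma^R$ from $\Gamma$ by inserting, after each $x{:}A$, variables $x^\circ$ and the assumption $R_A(x^\circ,x)$.

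**Lemma 7.** For judgments derivable in $T$:

- **(a)** If $A$ is well-formed in $\Gamma$, then $\Gamma^R\vdash\forall v\,v'.\ (A^*)^\circ v\,v'\Leftrightarrow v\doteq_Av'$.
- **(b)** If $\Gamma\vdash t:A$, then $\Gamma^R\vdash R_A(t^\circ,t)$.

*Proof.* We use simultaneous induction on derivations.

(a) The case $\mathsf{bool}$ is trivial. For $a\,\vec t$, part (b) gives $R_{\Delta_a}(\vec t^{\,\circ},\vec t\,)$, and (1) applies.

For $\Pi x{:}A.B$, the interpreted relation is
$$\forall x^\circ\,u'.\ (A^*)^\circ x^\circ u'\Rightarrow(B^*)^\circ(f\,x^\circ)(f'u').$$
By the hypothesis for $A$, the antecedent says that $x^\circ$ and $u'$ represent a common $x$. For that $x$, the hypothesis for $B$ turns the consequent into $f\,x^\circ\doteq_Bf'u'$. Now apply Lemma 6(c).

(b) Variables are covered by $\Gamma^R$, and constants by Lemma 6(a). Abstraction and application follow from the definition of $R$. Conversion holds because $R$ respects $\equiv$.

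By (a), the formula $(s=_At)^\circ$ is equivalent to $s^\circ\doteq_At^\circ$. Since $s^\circ$ and $t^\circ$ represent exactly $s$ and $t$, this is equivalent to $s=_At$.

For an implication, we have $F^\circ=F$, and $G^\circ=G$ under the assumption $F$. Hence $(F^\circ\Rightarrow G^\circ)=(F\Rightarrow G)$. ∎

Applying Lemma 7(a) successively to the entries of a closed telescope gives
$$(\Delta^*)^\circ(\vec u,\vec u')\iff\exists\vec x.\ R_\Delta(\vec u,\vec x)\wedge R_\Delta(\vec u',\vec x).\tag{2}$$

*Proof of Proposition 5.* We check the interpreted axioms of $\overline T$.

- $(\mathrm{Eq}_a)$ holds because $v\doteq_{a\,\vec x}v'$ makes both sides equal to the same $\mathrm{in}_a(\vec x,y)$.
- $(\mathrm{Ind}_a)$ follows from (2) and (1).
- $A^*c\,c$ follows from Lemmas 6(a) and 7(a).
- For an axiom $G$ of $T$, Lemma 7(b) gives $G^\circ=G$.

A HOL derivation of $\overline F$ therefore translates, rule by rule, into a $T'$-derivation of $F^\circ$. Finally, $F^\circ=F$ by Lemma 7(b). ∎

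### 5.3 Proof of Theorem B

In $T^+$, a variable of type $\mathsf{Pf}\,\phi$ lets us prove $\phi$. Conversely, if $\phi$ is provable, then $\star:\mathsf{Pf}\,\phi$ by conversion.

As the carrier of $a$ we take its partial sections:
$$a^\circ:=\big(Q:\Pi\vec x{:}\Delta_a.\,\mathsf{bool},\quad w:\Pi\vec x{:}\Delta_a.\ \mathsf{Pf}(Q\,\vec x)\to a\,\vec x\big).$$
A closed element is $(\lambda\vec x.\bot,\ \lambda\vec x\,z.\ \mathsf{abort}_a\,z\,\vec x)$. Define

$$\mathrm{in}_a(\vec x,y):=\big(\lambda\vec x'.\ \vec x=\vec x',\quad\lambda\vec x'.\,\lambda z{:}\mathsf{Pf}(\vec x=\vec x').\ y\big),$$
$$\mathrm{out}_a(\vec x,(Q,w)):=w\,\vec x\,\star,$$
$$[\phi\,?\,(Q,w)]:=\big(\lambda\vec x.\ \phi\wedge Q\,\vec x,\quad\lambda\vec x.\,\lambda z{:}\mathsf{Pf}(\phi\wedge Q\,\vec x).\ w\,\vec x\,\star\big).$$

In the first definition, $z$ yields $a\,\vec x\equiv a\,\vec x'$, so $y$ has the required type. In the second, the assumption in (C1) yields $Q\,\vec x$. In the third, $z$ yields $\phi$ and $Q\,\vec x$, so $w\,\vec x\,\star$ is well-typed by cut.

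Property (C1) follows by $\beta$. Property (C2) follows by extensionality and $z=\star$. Proposition 5 now gives the forward direction of Theorem B.

Conversely, every Henkin model of $\overline T$ expands to one of $\overline{T^+}$. Interpret the type $\mathsf{Pf}$ as $\mathsf{bool}$, the relation $\mathsf{Pf}^*p\,u\,v$ as $p\wedge u\wedge v$, and $\star$ as true. Interpret $\mathsf{abort}_a$ arbitrarily, since its typing axiom is vacuous. If $T^+\vdash F$, then Lemma 1 shows that $\overline F$ holds in every Henkin model of $\overline T$. ∎

The same proof shows that erasure is sound and complete for any theory that already contains proof types and the constants $\mathsf{abort}_a$. Such a theory can declare partial functions and partial type families by giving them an argument of type $\mathsf{Pf}\,\phi$. These features were excluded in [6] for lack of a sound and complete translation.

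## 6. Choice

Following [3], add terms $\varepsilon x{:}A.F$. The *guard* of such a term is $\exists x{:}A.F$ for strong choice, and $\exists x{:}A.\top$ for weak choice. The calculus $\mathrm{DHOL}_\varepsilon$ has three more rules.

- The term has type $A$ if $\Gamma,x{:}A\vdash F:\mathsf{bool}$ and its guard is provable.
- From $\exists x{:}A.F$ infer $F[x:=\varepsilon x{:}A.F]$.
- Two well-typed choice terms are equal if their types are equal and their bodies are equal.

In $\mathrm{HOL}_\varepsilon$, choice is as usual a constant $\varepsilon_\sigma:(\sigma\to\mathsf{bool})\to\sigma$ with the axiom $p\,x\Rightarrow p\,(\varepsilon_\sigma p)$. So choice is extensional in both logics. This is its standard meaning, although [3] does not display the congruence rule.

### 6.1 Proof of Theorem C(1)

The strong translation of [3] sends $\varepsilon x{:}A.F$ to $\varepsilon x{:}\overline A.\ A^*x\,x\wedge\overline F$. The weak translation uses the same term when a witness exists, and $\varepsilon x.\,A^*x\,x$ otherwise.

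Take the theory $a:\mathsf{bool}\to\mathsf{tp}$, $c:\Pi x{:}\mathsf{bool}.\,a\,x$. Put
$$A_1=\Pi x{:}\mathsf{bool}.\ a\,x\to\mathsf{bool},\qquad A_2=\Pi x{:}\mathsf{bool}.\ a\,\top\to\mathsf{bool},$$
and consider the well-typed formula
$$(\varepsilon P{:}A_1.\top)\ \top\ (c\,\top)\ =\ (\varepsilon P{:}A_2.\top)\ \top\ (c\,\top).$$

The types $A_1$ and $A_2$ have the same skeleton. By $(\mathrm{Eq}_a)$, both $A_1^*P\,P$ and $A_2^*P\,P$ hold for every $P$. Under either translation the two choice terms therefore become provably equal, and the translated formula is a theorem.

Now take the standard set-theoretic model with $a(\text{true})=\{0\}$ and $a(\text{false})=\{1\}$. Interpret $\varepsilon x{:}A.F$ by applying a choice function to $\{x\in A:F\}$, or to $A$ if that set is empty. This validates the rules for every choice function.

The types $A_1$ and $A_2$ denote different sets. So we may choose the constantly true function from the first and the constantly false function from the second. The formula is then false. ∎

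### 6.2 A faithful translation

The counterexample arises because the translated predicate does not determine the dependent type. We repair this by passing the indices of the type to the choice operator.

For each simple type $\sigma$, define a closed telescope $\Delta_\sigma$ and a *generic type* $G_\sigma$ over it:

| $\sigma$ | $\Delta_\sigma$ | $G_\sigma$ |
|---|---|---|
| $\mathsf{bool}$ | empty | $\mathsf{bool}$ |
| $a$ | $\vec x:\Delta_a$ | $a\,\vec x$ |
| $\rho\to\tau$ | $\Delta_\rho,\ \vec j:(G_\rho\to\Delta_\tau)$ | $\Pi x{:}G_\rho.\ G_\tau[\vec j\,x]$ |

Define the index tuple of a type by
$$\mathrm{ix}(\mathsf{bool})=(),\qquad\mathrm{ix}(a\,\vec t\,)=\vec t,\qquad\mathrm{ix}(\Pi x{:}A.B)=\big(\mathrm{ix}(A),\ \lambda x{:}A.\,\mathrm{ix}(B)\big).$$

Let $A$ be well-formed with skeleton $\sigma$. By induction on $A$, we have $\mathrm{ix}(A):\Delta_\sigma$, and $G_\sigma[\mathrm{ix}(A)]$ $\beta$-reduces to $A$. In particular these two types are equal. The operation $\mathrm{ix}$ commutes with substitution.

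Let $\Xi_\sigma$ be the telescope $\Delta_\sigma,\ p:G_\sigma\to\mathsf{bool}$, and call its variables $\vec z$. Let $k_\sigma$ be the term $\varepsilon x{:}G_\sigma.\,p\,x$, and let $\Theta_\sigma$ be its guard. Introduce a HOL constant $\mathsf{ch}_\sigma$ and translate
$$\overline{\varepsilon x{:}A.F}\ :=\ \mathsf{ch}_{\overline A}\ \ \overline{\mathrm{ix}(A)}\ \ (\lambda x.\overline F).$$

For each of the finitely many skeletons $\sigma$ of choice terms in the problem, add the axiom

$$\Xi_\sigma^*(\vec z,\vec z')\wedge\overline{\Theta_\sigma}\ \Rightarrow\ G_\sigma^*(\mathsf{ch}_\sigma\vec z)(\mathsf{ch}_\sigma\vec z')\ \wedge\ \big(\overline{\exists x{:}G_\sigma.\,p\,x}\Rightarrow p\,(\mathsf{ch}_\sigma\vec z)\big).\tag{$\mathrm{Ch}_\sigma$}$$

Theorem C(2) asserts that $T\vdash F$ in $\mathrm{DHOL}_\varepsilon$ exactly when $\overline T$ and these axioms prove $\overline F$ in $\mathrm{HOL}_\varepsilon$.

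### 6.3 Completeness

Unfolding the definitions shows that $\Delta^*_{\rho\to\tau}\big((\vec i,\vec j),(\vec i',\vec j')\big)$ is equivalent to
$$\Delta_\rho^*(\vec i,\vec i')\ \wedge\ \forall x\,x'.\ G_\rho^*[\vec i]\,x\,x'\Rightarrow\Delta_\tau^*(\vec j\,x,\ \vec j'x').\tag{3}$$

Fix a Henkin model, with choice, of the translated theory. We claim that $\Delta_\sigma^*(\vec i,\vec i')$ implies that $G_\sigma^*[\vec i]$ and $G_\sigma^*[\vec i']$ are the same PER.

At a type symbol this follows from $(\mathrm{Ind}_a)$ and $(\mathrm{Eq}_a)$. At a function type, let $x$ and $x'$ be related. By (3) and the induction hypothesis, $G_\tau^*$ is one and the same PER at $\vec j\,x$, $\vec j'x$, $\vec j\,x'$ and $\vec j'x'$. The claim follows.

For each $\sigma$ not occurring in the problem, interpret
$$\mathsf{ch}_\sigma\,\vec z:=\ \varepsilon x.\ G_\sigma^*x\,x\wedge\big((\exists y.\ G_\sigma^*y\,y\wedge p\,y)\Rightarrow p\,x\big).$$
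By the claim, related tuples give the same predicate under $\varepsilon$. The guard makes this predicate non-empty. So $(\mathrm{Ch}_\sigma)$ now holds for every $\sigma$.

Repeat the induction of Lemma 1, adding to clause (2) the assertion
$$\Delta_\sigma^*\big([\![\mathrm{ix}(A)]\!]\gamma,\ [\![\mathrm{ix}(B)]\!]\gamma'\big).$$
For base types this was already shown there. For $\Pi$-types it follows from (3), because $G^*_{\overline A}$ at $[\![\mathrm{ix}(A)]\!]\gamma$ is $E_A^\gamma$.

In each of the three rules for choice, the induction hypotheses say that the relevant argument tuples of $\mathsf{ch}_\sigma$ are $\Xi_\sigma^*$-related and satisfy the guard. The first conjunct of $(\mathrm{Ch}_\sigma)$ then validates typing and congruence. The second validates the choice rule. Henkin's theorem gives completeness.

### 6.4 Soundness

With choice, $T$ has carriers in itself. Take
$$a^\circ:=\Pi\vec x{:}\Delta_a.\ a\,\vec x\to\mathsf{bool},\qquad\mathrm{in}_a(\vec x,y):=\lambda\vec x'y'.\ (\vec x,y)=(\vec x',y'),$$
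$$\mathrm{out}_a(\vec x,u):=\varepsilon y{:}a\,\vec x.\ u\,\vec x\,y,\qquad[\phi\,?\,t]:=\lambda\vec x\,y.\ \phi\wedge t\,\vec x\,y.$$

The constantly false predicate is a closed element. If $u=\mathrm{in}_a(\vec x,y)$, then $y$ is the unique witness of $u\,\vec x$, which gives (C1). Property (C2) holds by extensionality. Thus Lemma 6 applies.

Each $\sigma^\circ$ is now a single inhabited type. Interpret the HOL choice constant by
$$\lambda p.\ \varepsilon x{:}\sigma^\circ.\ \big((\exists y.\,p\,y)\Rightarrow p\,x\big).$$
This is well-typed for either guard, and it satisfies the HOL choice axiom.

Dropping the subscript $\sigma$, interpret
$$\mathsf{ch}^\circ:=\lambda\vec u.\ \Big[\mathrm{Def}_\Xi(\vec u)\wedge\Theta[\vec z:=r_\Xi(\vec u)]\ \ ?\ \ i_G(k)[\vec z:=r_\Xi(\vec u)]\Big].$$
If $R_\Xi(\vec u,\vec z)$, then $r_\Xi(\vec u)=\vec z$. By (C2) and Lemma 6(a),
$$R_\Xi(\vec u,\vec z)\wedge\Theta\ \Rightarrow\ R_G(\mathsf{ch}^\circ\vec u,\ k).\tag{4}$$

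Repeat the induction of Lemma 7, adding to part (a) the assertion
$$R_{\Delta_\sigma}\big(\mathrm{ix}(A)^\circ,\ \mathrm{ix}(A)\big).$$
For base types this is part (b) for the indices. For $\Pi x{:}A.B$, it unfolds into the assertion for $A$ and the assertion for $B$ under $R_A(x^\circ,x)$.

There is one new typing case, $t=\varepsilon x{:}A.F$. Put $\vec z=(\mathrm{ix}(A),\lambda x{:}A.F)$. The induction hypotheses give $R_\Xi(\vec z^{\,\circ},\vec z)$, and the premise of the typing rule gives the guard. By (4), $t^\circ$ represents the instance of $k$ at $\vec z$. By congruence for choice, that instance equals $t$. Hence Lemma 7 and equation (2) hold for $\mathrm{DHOL}_\varepsilon$.

It remains to verify the interpretation of $(\mathrm{Ch}_\sigma)$. Assume its antecedent at $\vec u,\vec u'$. By (2), these tuples represent a common $\vec z$. By Lemma 7(b), $\Theta$ holds at $\vec z$.

By (4), both $\mathsf{ch}^\circ\vec u$ and $\mathsf{ch}^\circ\vec u'$ represent $k$. Lemma 7(a) then gives the first conjunct.

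The last component $p^\circ$ of $\vec u$ represents $p$, so $p^\circ(\mathsf{ch}^\circ\vec u)=p\,k$. By Lemma 7(b), the second conjunct therefore reduces to $(\exists x.\,p\,x)\Rightarrow p\,k$. This is the choice rule.

The proof of Proposition 5 now turns any $\mathrm{HOL}_\varepsilon$ derivation of $\overline F$ into a $\mathrm{DHOL}_\varepsilon$ derivation of $F$. This completes the proof of Theorem C. ∎

If a problem contains no choice terms, this translation is ordinary erasure. So on such problems, HOL with choice proves exactly the erasures of the theorems of $\mathrm{DHOL}_\varepsilon$.
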